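\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bb}{\boldsymbol{\beta}}
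\newcommand{\gm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Asymptotic optimality of the disk]{Asymptotic optimality of the disk for the magnetic Neumann Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournais and Helffer conjectured that the disk maximizes the lowest eigenvalue of the Neumann Laplacian with constant magnetic field among simply connected planar domains of given area. We prove an asymptotic form of this conjecture at large flux, uniformly in the domain. The supremum of the eigenvalue over all such domains has the same two-term expansion as the eigenvalue of the disk. Moreover the conjectured inequality holds exactly for all domains whose asymmetry is at least $\eps$, once the flux exceeds a number depending only on $\eps$. No bound on the curvature, the perimeter or the diameter is assumed. The trial states solve an oblique boundary problem of index one, whose direction field is adapted to the de Gennes band function by a maximum principle.
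\end{abstract}

\maketitle

\section{Introduction and motivation}

This paper is concerned with the ground state energy
\[
\lambda_1(\Omega,B)=\min_{u\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|(\nabla-iB\mathbf A)u|^2}{\int_\Omega|u|^2},\qquad \mathbf A(x)=\tfrac12(-x_2,x_1),\quad B>0 .
\]
By a \emph{domain} we always mean a bounded, connected and simply connected open subset of $\R^2$ with $C^\infty$ boundary. The number $\lambda_1(\Omega,B)$ governs the onset of superconductivity in a sample of cross section $\Omega$, see \cite{FH10}. Since
\begin{equation}\label{scaling}
\lambda_1(\Omega,B)=B\,\lambda_1(\sqrt B\,\Omega,1),
\end{equation}
the relevant data are the shape of $\Omega$ and the flux $B|\Omega|$. Let $\Omega^*$ be a disk with the same area as $\Omega$. The conjecture of Fournais and Helffer \cite{FH19} is the inequality
\begin{equation}\label{FH}
\lambda_1(\Omega,B)\le\lambda_1(\Omega^*,B).
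\end{equation}
It is the Neumann counterpart of Erd\H os' magnetic Faber--Krahn inequality \cite{Er}.

\subsection{The de Gennes band function and its link with the geometry}

\paragraph{The straight edge}
On a half-plane the operator fibers into harmonic oscillators on a half-line. Their lowest eigenvalue is also the first band function of the symmetric magnetic step, whose field is $-1$ on one side of a line and $1$ on the other, see \cite{HPRS}.

\begin{notation}\label{not:dG}
The lowest eigenvalue of the Neumann realization of $-\partial_t^2+(t-\xi)^2$ on $\R_+$ has a unique minimum $\Theta_0$, attained at $\xi=\xi_0$. Let $\varphi$ be the corresponding positive normalized eigenfunction and $C_1=\varphi(0)^2/3$. We will use the following facts from \cite[Chapter 3]{FH10} and \cite{BN}:
\begin{gather*}
\xi_0^2=\Theta_0\in(0.590,0.591),\\
\int_0^\infty(t-\xi_0)\varphi^2\,dt=0,\qquad\int_0^\infty(t-\xi_0)^3\varphi^2\,dt=\frac{\varphi(0)^2}6 .
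\end{gather*}
\end{notation}

\paragraph{State of the art}
Hislop, Popoff, Raymond and Sundqvist \cite{HPRS} studied the band functions of magnetic steps and showed that the first one has a minimum for every trapping step. One of their motivations is that such a minimum interacts with the shape of the edge. For a \emph{fixed} domain, this interaction is described by the expansion of Helffer and Morame \cite{HM},
\begin{equation}\label{HM}
\lambda_1(\Omega,B)=\Theta_0B-C_1\kappa_{\max}\sqrt B+o(\sqrt B),\qquad B\to+\infty,
\end{equation}
where $\kappa_{\max}$ is the maximal curvature of $\partial\Omega$. The Pestov--Ionin theorem \cite{PI} gives $\kappa_{\max}\ge\sqrt{\pi/|\Omega|}$. In this way \eqref{FH} is obtained in \cite{FH19} for $B$ above a threshold which depends on $\Omega$.

This argument says nothing about the maximization problem at a given field. The competitors may then have cusps, necks, slits or oscillations at the magnetic length $B^{-1/2}$, where \eqref{HM} is of no use. Even for a single corner, the comparison with $\Theta_0$ for all convex angles is recent \cite{KS}.

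Results which are uniform in the domain are known at small flux. Colbois, L\'ena, Provenzano and Savo \cite{CLPS24} proved \eqref{FH} as long as the ground state of the disk is radial, see also \cite{KL}. At large flux we know of no earlier published bound which is valid for all domains and has even the correct leading term $\Theta_0B$. We refer to \cite{CLPS23} for general upper bounds, and to \cite{LS} for the disk and a list of open questions.

\subsection{Main results}

\begin{definition}
We let
\[
\gm(\Omega)=\max_D\frac{|\Omega\cap D|}{|\Omega|}\in(0,1],
\]
where $D$ runs over the disks of area $|\Omega|$. Thus $2(1-\gm(\Omega))$ is the Fraenkel asymmetry of $\Omega$.
\end{definition}

\begin{theorem}\label{main}
For every $\eps>0$ there exists $\Phi>0$ such that, for every domain $\Omega$ and every $B$ with $B|\Omega|\ge\Phi$,
\[
\lambda_1(\Omega,B)\le\Theta_0B-C_1\sqrt{\frac{\pi B}{(\gm(\Omega)+\eps)\,|\Omega|}}\;.
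\]
\end{theorem}

Both constants $\Theta_0$ and $C_1$ are optimal. Indeed, comparing Theorem \ref{main} with \eqref{HM} for the disk and using \eqref{scaling}, we get at once the following statement.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item As $BA\to+\infty$,
\[
\sup_{|\Omega|=A}\lambda_1(\Omega,B)=\Theta_0B-(C_1+o(1))\sqrt{\pi B/A}.
\]
\item For every $\eps>0$ there exists $\Phi>0$ such that \eqref{FH} holds, with strict inequality, whenever $\gm(\Omega)\le1-\eps$ and $B|\Omega|\ge\Phi$.
\item For every $\eps>0$ there exists $\Phi>0$ such that $\lambda_1(\Omega,B)<\lambda_1(D,B)$ for every domain with $B|\Omega|\ge\Phi$ and every disk $D$ with $|D|\ge(1+\eps)|\Omega|$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not prove the full conjecture. Two cases are left open: intermediate values of the flux, and large flux for domains whose asymmetry tends to zero. In the second case one has to resolve the oscillations caused by flux quantization, which are smaller than our remainder.
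\end{remark}

\subsection{Consequences and outline of the proof}

\paragraph{Optimal shapes and critical fields}
By Corollary \ref{cor}(ii), any family of domains of given area which do at least as well as the disk converges to a disk in measure, up to translations, as $B\to+\infty$. In Ginzburg--Landau theory with parameter $\kappa$, the normal state is linearly unstable when $\lambda_1(\Omega,\kappa H)<\kappa^2$. By Corollary \ref{cor}(i), the supremum of such fields $H$ is at least
\[
\Theta_0^{-1}\kappa+C_1\Theta_0^{-3/2}\sqrt{\pi/A}-o(1),\qquad\kappa\to+\infty,
\]
uniformly over all samples of area $A$. The disk attains this bound.

\paragraph{Closed magnetic steps}
Glue two copies of $\Omega$ along their boundary and put the fields $B$ and $-B$ on the two faces. As for the straight symmetric step, the operator splits into a Neumann and a Dirichlet part. Our results therefore describe the ground state energy of these closed magnetic edges as well.

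\paragraph{Outline}
In Section \ref{sec:trial} we produce a trial state from a unit vector field $\be$ and a weight $w$ which satisfy two differential inequalities. We use an index argument in the style of Vekua \cite{Ve} and a weighted Bochner--Kodaira identity; a related control of the current by the density appears in \cite{CR}. Section \ref{sec:profile} builds the equation for $w$ from the de Gennes model.

Section \ref{sec:geo} contains the geometry. It replaces the Pestov--Ionin theorem by a statement about an equation of the bicycle type \cite{LT}, which makes sense uniformly for rough curves. There we use calibrations of the perimeter as in \cite{ACC}, and the idea of following maximal empty disks as in \cite{PI}. In Section \ref{sec:proof} we find $\be$ and $w$ by a fixed point, and a maximum principle gives the required sign.

\begin{notation}
From now on $B=1$ and $\R^2$ is identified with $\mathbb C$; a dot denotes the real scalar product. On a boundary, $\bn$ is the outward normal and $s$ is the counterclockwise arc length. To a real function $\vt$ we associate
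\[
\be=e^{i\vt},\qquad\bl=\rot\vt:=(\partial_2\vt,-\partial_1\vt),
\]
so that
\begin{equation}\label{el}
\dv\bl=0,\qquad\dv\be=\be\cdot\bl,\qquad\bl\cdot\bn=\partial_s\vt .
\end{equation}
Normal components of vector fields are understood as weak traces.
\end{notation}

\section{Trial states from an oblique boundary problem}\label{sec:trial}

\begin{proposition}\label{prop:trial}
Let $\lambda\in(0,1)$ and $a=1-\lambda$. Let $w,\vt\in W^{1,8}(\Omega)$ and $m\in L^\infty(\Omega)$ be real, and set
\[
h=\tfrac a2e^{-2w},\qquad\bo=\nabla w+m\be .
\]
Assume that $h\le1$, that $m^2\le C(1-h)$, that $e^w$ equals a constant $\mu$ on $\partial\Omega$, and that $\dv\bo\in L^\infty$ satisfies
\begin{equation}\label{cert}
\dv\bo\le1+e^{2w}-\frac{m^2}{2(1-h)},
\end{equation}
the last term being $0$ where $h=1$. Assume finally that, for a constant $\tau\ge0$,
\begin{equation}\label{bdry}
(\bl+\bo-2\mu\be)\cdot\bn=\tau\quad\text{on }\partial\Omega .
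\end{equation}
Then $\lambda_1(\Omega,1)\le\lambda$.
\end{proposition}

\begin{proof}
Let $\Pi=\nabla-i\mathbf A$ and $D_\pm=\Pi_1\pm i\Pi_2$. For a smooth function $v$, consider the vector fields $X_+=\bar vD_+v$ and $X_-=v\overline{D_-v}$. Since $[\Pi_1,\Pi_2]=-i$, we have
\[
X_++X_-=\nabla|v|^2,\qquad\dv(X_--X_+)=|D_-v|^2-|D_+v|^2-2|v|^2 .
\]
Put
\[
\mathcal J(v)=\frac12\int_{\partial\Omega}(X_--X_+)\cdot\bn=\operatorname{Im}\int_{\partial\Omega}\bar v\,\Pi_sv,
\]
where $\Pi_s$ is the tangential component of $\Pi$. The form $\mathcal J$ extends continuously to $H^1(\Omega)$, it depends only on the trace, and
\begin{equation}\label{energy}
\int_\Omega|\Pi v|^2-\lambda|v|^2=\int_\Omega\big(|D_+v|^2+a|v|^2\big)+\mathcal J(v).
\end{equation}

\emph{A weighted inequality.} We have $\nabla h=-2h\nabla w$. Hence
\begin{align*}
&|D_-v|^2+a|v|^2-\dv\big(h(X_--X_+)+2h|v|^2\bo\big)\\
&\qquad=(1-h)|D_-v|^2-2hm\,\be\cdot X_-+h|D_+v|^2-2h(2\nabla w+m\be)\cdot X_+\\
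&\qquad\quad+\big(a+2h-\dv(2h\bo)\big)|v|^2 .
\end{align*}
We use $|X_\pm|=|v||D_\pm v|$ and complete the two squares. The right-hand side is at least
\[
2h|v|^2\Big(1+e^{2w}-\frac{m^2}{2(1-h)}-\dv\bo\Big)\ge0 .
\]
On the boundary $2h=a/\mu^2$. By integration and density we obtain, for all $v\in H^1(\Omega)$,
\begin{equation}\label{weighted}
\int_\Omega|D_-v|^2+a|v|^2\ \ge\ \frac a{\mu^2}\Big(\mathcal J(v)+\int_{\partial\Omega}|v|^2\,\bo\cdot\bn\Big).
\end{equation}

\emph{The trial state.} There is a non-zero pair $(u,v)\in H^1(\Omega)^2$ such that
\begin{equation}\label{oblique}
D_+u=v,\quad D_-v=au\quad\text{in }\Omega,\qquad v=\mu\be u\quad\text{on }\partial\Omega .
\end{equation}
To see this, write $v=\mu\be\tilde v$, which is allowed because $\be^{\pm1}$ are multipliers of $H^1$. The problem becomes a compact perturbation of
\[
(u,\tilde v)\mapsto\big(2\bar\partial u,\,2\partial\tilde v,\,(\tilde v-u)|_{\partial\Omega}\big),\qquad H^1\times H^1\to L^2\times L^2\times H^{1/2}.
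\]
As $\Omega$ is simply connected, a harmonic function in $H^1$ is the sum of a holomorphic and an antiholomorphic function in $H^1$, uniquely up to a constant. This map is therefore onto, with a one-dimensional kernel. So \eqref{oblique} has index one and has a non-zero solution. Clearly $u\ne0$.

By \eqref{oblique}, $\dv(\bar uv)=|v|^2+a|u|^2$, and therefore
\[
\mathcal X:=\int_\Omega|D_+u|^2+a|u|^2=\frac1a\int_\Omega|D_-v|^2+a|v|^2=\mu\int_{\partial\Omega}|u|^2\,\be\cdot\bn .
\]
The boundary condition also gives $\mathcal J(v)=\mu^2\big(\mathcal J(u)+\int_{\partial\Omega}|u|^2\partial_s\vt\big)$. Thus \eqref{weighted} reads
\[
\mathcal J(u)\le\mathcal X-\int_{\partial\Omega}|u|^2(\bl+\bo)\cdot\bn .
\]
Inserting this in \eqref{energy} and using \eqref{bdry}, we find
\[
\int_\Omega|\Pi u|^2-\lambda|u|^2\le2\mathcal X-\int_{\partial\Omega}|u|^2(\bl+\bo)\cdot\bn=-\tau\int_{\partial\Omega}|u|^2\le0 .\qedhere
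\]
\end{proof}

\section{The transverse profile}\label{sec:profile}

We will take $w$ to solve $\dv(\nabla w+m(w)\be)=r(w)$. In this section we choose $m$ and $r$, together with the multipliers $\theta,\chi,E$ used later in the maximum principle. We fix $k>0$ and, for large $R$, we let
\begin{equation}\label{param}
\lambda=\Theta_0-\frac{C_1k}R,\qquad a=1-\lambda,\qquad\nu=R^{-3/5},\qquad w_-=\tfrac12\log\tfrac a2 .
\end{equation}
As before $h=\frac a2e^{-2w}$. The constants $c,C>0$ do not depend on $R$.

\begin{proposition}\label{prop:profile}
For $R$ large there are numbers $w_2>w_1>w_-$, continuous functions $m,r\ge0$ and Lipschitz functions $\theta,\chi,E\ge0$ on $[w_-,w_2]$ with the following properties. We write $P=\theta E$ and $E_\infty=E(w_-)$.
\begin{enumerate}[(i)]
\item The functions $m,r,\theta,\chi$ vanish at $w_-$, and $m(w_2)=0$. Moreover $m^2\le C(1-h)$ and $r\le1+e^{2w}-\frac{m^2}{2(1-h)}$.
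\item $E$ is increasing, $E\le C$, and $E_\infty\to\frac13$ as $R\to+\infty$. We have $\theta(w_1)=E(w_1)=1$ and
\[
g:=2e^{w_1}-\chi(w_1)=\frac k{3R}+\mathcal O(\nu^2).
\]
\item On $(w_-,w_2]$ we have $\chi>\theta m$. The function $\gamma=\chi/(\chi-\theta m)$ satisfies $E_w=\gamma P$, and there is a function $\Lambda\ge1$ such that
\[
\gamma\le C\Lambda^2,\qquad E-E_\infty\le CP,\qquad E\chi\ge cP/\Lambda,\qquad0<P\le Ce^{-c\Lambda^2}.
\]
\item For a unit vector $\be$ and $\mathbf p\in\R^2$, set
\begin{align*}
\bM&=E\big(\theta(\mathbf p+m\be)-\chi\be\big),\\
\Gamma&=\theta_w|\mathbf p|^2+(m\theta_w-\chi_w+\theta\chi)\,\be\cdot\mathbf p+\theta r+\theta m\chi-\chi^2 .
\end{align*}
Then $\Gamma\ge c\nu|\bM|^2/P$ on $(w_-,w_2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the functions $h,w,p,G,m$ of the variable $\xi$ described in Lemma \ref{lem:ode}. A prime denotes $d/d\xi$. Let $\xi_1=\xi_0-\nu$. The map $\xi\mapsto w$ is an increasing bijection from $(-\infty,\xi_1]$ onto $(w_-,w_1]$, where $w_1=w(\xi_1)$.

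\emph{The interval $[w_-,w_1]$.} We keep the function $m$ and we define
\begin{gather*}
r=G',\qquad P(\xi)=\exp\Big(-\int_\xi^{\xi_1}p\Big),\qquad E(\xi)=1-\int_\xi^{\xi_1}GP,\\
\theta=P/E,\qquad\chi=\theta G,\qquad\Lambda=1+|\xi| .
\end{gather*}
The function $Y=E-PG/p$ satisfies $Y'=-P(G/p)'$, and $(G/p)'=w'-Gp'/p^2>0$. At $(\lambda,\xi)=(\Theta_0,\xi_0)$ we have $G/p=1$. Since $R^{-1}=o(\nu)$, it follows that
\[
Y\ge Y(\xi_1)=1-(G/p)(\xi_1)\ge c\nu .
\]
In particular $E>0$ and $\theta'=PpY/E^2>0$.

Using $G=w'+m$, $G'=pw'$ and $\theta'=\theta p-\theta^2G$, we compute
\[
\gamma=\frac G{w'},\qquad\bM=P(\mathbf p-w'\be),\qquad\Gamma=\theta_w|\mathbf p-w'\be|^2=\frac{pY}{E^2w'}\,\frac{|\bM|^2}P .
\]
All the statements concerning this interval now follow from Lemma \ref{lem:ode}. Note that $\theta,\chi,E$ are $C^1$ in $w$ up to $w_-$, by the Gaussian decay of $P$. Note also that $\Gamma=\theta'w'\ge c\nu$ at $w=w_1$, $\mathbf p=0$.

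\emph{The interval $[w_1,w_2]$.} Let $m_1,h_1,G_1$ be the values of $m,h,G$ at $\xi_1$, and let $T$ be a large constant. We put $\theta=1+(w-w_1)/\nu^2$ and define $w_2$ by $\theta(w_2)=2T$. We set $\Lambda=1$ and
\begin{gather*}
m=\frac{m_1}\theta\quad(\theta\le T),\qquad m=\frac{m_1(2T-\theta)}{T^2}\quad(\theta\ge T),\\
\chi=G_1+\int_1^\theta m\,d\theta,\qquad r=1+e^{2w_1}-\frac{m^2}{2(1-h_1)} .
\end{gather*}
Since $\theta m\le m_1$, we have $\chi-\theta m\ge G_1-m_1\ge c$. We define $E$ by $E_w=\gamma\theta E$. Then (i)--(iii) hold, and
\[
\Gamma=\nu^{-2}|\mathbf p|^2+\theta\chi\,\be\cdot\mathbf p+\Gamma_0(\theta),\qquad\Gamma_0=\theta r+\theta m\chi-\chi^2 .
\]
It suffices to prove $\Gamma_0\ge c\nu$, since then $\Gamma\ge c\nu(1+|\mathbf p|^2)$. We already know this at $\theta=1$.

On $[T,2T]$ we have $\Gamma_0\ge Tr(w_1)-(G_1+m_1\log 2T)^2\ge1$, if $T$ is large enough. On $[1,T]$, put $z=\log\theta$ and $b=3\Theta_0-1$. By Lemma \ref{lem:ode}(iv), as $R\to+\infty$ the function $\Gamma_0$ converges in $C^1$ to
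\[
(2-2\Theta_0)(\cosh z-1)+4\Theta_0\sinh z+\Big(\frac{b^2}{\Theta_0}-4b\Big)z-\frac{b^2}{\Theta_0}z^2 .
\]
For $0.590<\Theta_0<0.591$ this is at least $z(0.28-0.61z+0.39z^2)\ge z/25$. Hence $\Gamma_0(\theta)\ge\Gamma_0(1)$ on $[1,T]$ for $R$ large.
\end{proof}

The role of $\Gamma$ is explained by the next identity.

\begin{lemma}\label{lem:id}
Let $w,\vt\in W^{1,8}(\Omega)$ with $w_-\le w\le w_2$, and assume that $\bo=\nabla w+m(w)\be$ satisfies $\dv\bo=r(w)$. Take $\mathbf p=\nabla w$ in $\bM$ and $\Gamma$. Then
\[
\nabla E=\gamma\bM+E\chi\be,\qquad\dv(E\bl+\bM)=\gamma\bM\cdot(\bl+\bM/E)+E\Gamma ,
\]
where both right-hand sides are $0$ on $\{w=w_-\}$.
\end{lemma}

\begin{proof}
The first formula follows from $E_w=\gamma\theta E$ and the definition of $\gamma$. Let $\mathbf V=\bl+\bM/E=\bl+\theta\bo-\chi\be$. By \eqref{el},
\[
\dv\mathbf V=\theta_w\nabla w\cdot\bo+\theta r-\chi_w\be\cdot\nabla w-\chi\be\cdot\bl=\Gamma-\chi\be\cdot\mathbf V .
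\]
Hence $\dv(E\mathbf V)=(\nabla E-E\chi\be)\cdot\mathbf V+E\Gamma$, which is the second formula.
\end{proof}

\section{Direction fields along rough curves}\label{sec:geo}

This section does not involve the magnetic field, and lengths are macroscopic. We study the equation $\partial_s\vt=k-K(1-\be\cdot\bn)$ on a closed curve. When $K$ is large, $\be$ tends to follow the normal, but it cannot turn faster than $k$.

\subsection{Barriers made of circular arcs}

\begin{lemma}\label{lem:barrier}
Let $0<k<1/\rho$. There exists $C_*>0$ with the following property. Let $K\ge C_*$ and let $F$ be a domain whose $(C_*/K)$-neighborhood contains no disk of radius $\rho$. Then, for any $x_0\in\partial F$ and $\vt^0\in\R$, there is a Lipschitz function $\vt_*:\partial F\to\R$ such that
\begin{equation}\label{sub}
\vt_*(x_0)=\vt^0,\qquad\partial_s\vt_*\ge k-K(1-\be_*\cdot\bn).
\end{equation}
\end{lemma}

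\begin{proof}
Fix $\eta\in(0,\rho)$ with $k<1/(\rho+\eta)$. Let $Z$ be a maximal $\eta$-separated subset of the complement of the $(C_*/K)$-neighborhood of $F$. An open disk containing no point of $Z$ will be called empty. Its radius is at most $\rho+\eta$. Let $X$ be the universal cover of $\R^2\setminus Z$. The simply connected set $\overline F$ lifts to $X$, and so does the closure of an empty disk with the points of $Z$ removed.

\emph{Step 1. A foliation of $X$.} The Delaunay tiling associated with $Z$ consists of convex polygons $T$, inscribed in empty disks $D_T$. We lift it to $X$. Each edge separates $X$, so that the adjacency graph of the cells is a tree.

Prescribe a unit vector at $x_0$. Among the disks having this outward normal at the boundary point $x_0$, take the largest empty one. Its boundary contains a point $z_0\in Z$. Enlarge it, keeping it tangent at $z_0$, to the largest empty disk $D_0$. Then $D_0$ is either some $D_T$, or passes through the ends of a Delaunay edge, which we then regard as an additional degenerate cell. We take a lift of this cell as the root of the tree, and we lift $\overline F$ so that $x_0\in\overline{D_0}$.

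Let $T$ and $T'$ be adjacent cells. On the side of their common edge where $T$ lies, $D_{T'}$ is contained in $D_T$. Thus, if a lifted disk contains a point $x\in X$, so do all the disks along the path leading to the cell of $x$. The cells whose closed lifted disks contain $x$ therefore form a subtree, which has a unique vertex nearest to the root. It follows that $X$ is tiled by $\overline{D_0}$ and the crescents $\overline{D_T}\setminus\overline{D_{T^-}}$, where $T^-$ is the parent of $T$. This tiling is locally finite.

We foliate each crescent by the circular arcs through its two tips $z_1,z_2\in Z$. We foliate $D_0$ by the circles tangent to it at $z_0$, and there we put $z_1=z_2=z_0$. All the leaves have radius at most $\rho+\eta$, and in a crescent they have radius at least $\eta/2$. The outward normals of the leaves define a continuous unit field $\be_0=e^{i\vt_0}$ on $X$, which takes the prescribed value at $x_0$. As $X$ is simply connected, $\vt_0$ is single valued. On each tile,
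\begin{equation}\label{pencil}
\vt_0=\arg(x-z_1)+\arg(x-z_2)+\text{const},\qquad\dv\be_0=\frac1{\text{radius}}\ge\frac1{\rho+\eta} .
\end{equation}

\emph{Step 2. Correction near $Z$.} Near $z\in Z$, put $d=|x-z|$ and define $\psi$ by $\arg(x-z)=\vt_0+\frac\pi2-\psi$. Then $\sin\psi=\be_0\cdot(x-z)/d$. Let $\mathsf g(\psi)$ be a smooth nondecreasing function of $\cos\psi$, equal to $\pm1$ when $\pm\cos\psi\ge\frac12$. For a small $\epsilon>0$ we define
\[
\vt_*=\vt_0+\alpha,\qquad\alpha=\mathsf a(d)\,\mathsf g(\psi),\qquad\mathsf a(d)=\epsilon\,(\eta/10-d)_+ .
\]
We claim that, with constants depending only on $k$ and $\rho$,
\begin{equation}\label{claim}
\dv\be_*-k\ge c\,|\nabla\vt_*|,\qquad|\nabla\vt_*|\le C\big(1+\dist(x,Z)^{-1}\big).
\end{equation}

Where $\dist(x,Z)\ge\eta/10$, this follows from \eqref{pencil}. Let now $d<\eta/10$, and let $j\in\{0,1,2\}$ be the number of points $z_1,z_2$ equal to $z$. Then $\nabla\vt_0=j\nabla\arg(x-z)+\mathbf b$ with $|\mathbf b|\le3/\eta$, and so
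\[
\nabla\vt_*=\big(j+(j-1)\mathsf a\mathsf g'\big)\nabla\arg(x-z)+\mathbf b+\mathcal O(\epsilon).
\]
This gives the second bound in \eqref{claim}. Since $\dv\be=(i\be)\cdot\nabla\vt$, it also gives
\begin{gather*}
\dv\be_*=\dv\be_0+\frac Sd+\mathcal O(\epsilon),\\
S=j\big(\sin(\psi+\alpha)-\sin\psi\big)+(j-1)\mathsf a\mathsf g'\sin(\psi+\alpha).
\end{gather*}
We choose $\epsilon$ so small that the error term is less than half of $(\rho+\eta)^{-1}-k$, and we distinguish three cases.

If $j=0$, then $\mathsf g'\sin\psi\le0$, and $|\sin\psi|\ge\sqrt3/2$ where $\mathsf g'\neq0$. Hence $S\ge\mathsf a|\mathsf g'|/2$, whereas $|\nabla\vt_*|\le\mathsf a|\mathsf g'|/d+C$.

If $j\ge1$ and $|\cos\psi|\ge\frac12$, then $\mathsf g'=0$ and $\alpha=\pm\mathsf a$ has the sign of $\cos\psi$. Hence $S\ge\mathsf a/4$. This is bounded below for $d\le\eta/20$, while $\nabla\vt_*$ is bounded for $d\ge\eta/20$.

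If $j\ge1$ and $|\cos\psi|<\frac12$, we use that the leaf passes through $z$, so that $\sin\psi=d/(2\cdot\text{radius})$. This forces $j=2$, and then $\dv\be_0=2\sin\psi/d\ge\sqrt3/d$. Hence $\dv\be_*\ge1/d$ and $\dv\be_*-k\ge1/(2d)$.

In each case \eqref{claim} follows.

\emph{Step 3. Conclusion.} On $\overline F$ we have $\dist(x,Z)\ge C_*/K$. If $C_*$ is large, \eqref{claim} gives $|\bl_*|\le2cK$, and therefore $|\bl_*|^2\le2K(\be_*\cdot\bl_*-k)$. This implies $|\bl_*-K\be_*|\le K-k$. Taking the scalar product with $\bn$, we obtain the inequality in \eqref{sub}. Finally, $\vt_*(x_0)$ is a continuous function of the arbitrary value $\vt_0(x_0)$, and differs from it by a bounded amount. It can thus be made equal to $\vt^0$.
\end{proof}

\subsection{The core of a domain}

We now separate a thick core of $\Omega$ from the rest, which is filled with a bounded vector field of large divergence. We use Hartman's theorem on parallel curves \cite{Ha}: for a domain $F$ and almost every $t>0$,
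\begin{equation}\label{hartman}
\Per\big(\{x\in F:\dist(x,\partial F)>t\}\big)\le\Per(F).
\end{equation}

\begin{proposition}\label{prop:core}
Let $\rho,\sigma>0$ and $0<k_*<1/\rho$. There exist $\delta,C>0$ with the following property. Let $\Omega$ be a domain with $|\Omega|\le\pi$, such that $|D\setminus\Omega|\ge\sigma$ for every disk $D$ of radius $\rho$. Then there are a number $K\in[1,C]$, a vector field $\bb$ on $\Omega$, and a finite (possibly empty) union $F\subset\Omega$ of domains with disjoint closures, such that:
\begin{enumerate}[(i)]
\item $\dist(F,\partial\Omega)\ge\delta$;
\item $|\bb|\le K-k_*$ and $0\le\dv\bb\le C$ in $\Omega$, and $\dv\bb\ge3K^2$ in $\Omega\setminus F$;
\item on each component of $\partial F$, of length $L$, every solution of
\begin{equation}\label{bicycle}
\partial_s\vt=(K\be-\bb)\cdot\bn
\end{equation}
satisfies $\vt(L)<\vt(0)$.
\end{enumerate}
\end{proposition}

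\begin{proof}
Fix $k_*<k_1<k_2<1/\rho$, and let $C_*$ be given by Lemma \ref{lem:barrier} for $k_2$. We choose successively $H_0$ large, $H_1/H_0$ large and $\delta$ small, independently of $\Omega$. The constants $C$ may depend on $H_1$ but not on $\delta$.

\emph{Step 1. A calibration.} The set of functions $\dv\bz\in L^2(\Omega)$ with $|\bz|\le1$ is closed and convex. Its support function is the total variation in $\R^2$ of the extension by zero, see \cite{An}. Let $f=\dv\bz$ be the projection of the constant $H_1$ onto this set. Then $\phi=H_1-f$ has total variation $\int\phi f$.

For every $F\subset\Omega$ we have $|\int_Ff|\le\Per(F)$. The coarea formula therefore gives
\[
\Per(\{\phi>t\})=\int_{\{\phi>t\}}f,\qquad\Per(\{\phi<-t\})=-\int_{\{\phi<-t\}}f
\]
for almost every $t>0$. The right-hand sides are nonpositive for $t>H_1$ and for $t>0$, respectively. Hence $0\le f\le H_1$.

Moreover $\Per(\{f<H\})=\int_{\{f<H\}}f$ for almost every $H<H_1$. By Fubini's theorem,
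\[
\int_{H_0}^{H_1}\Per(\{f<H\})\,\frac{dH}{H^2}\le|\Omega|\le\pi .
\]
We can thus choose $H\in(H_0,H_1)$ such that $F_0=\{f<H\}$ satisfies
\begin{equation}\label{pigeon}
\Per(F_0)=\int_{F_0}f\le\frac{\pi H}{\log(H_1/H_0)} .
\end{equation}
We put $K=H/4$.

\emph{Step 2. The core.} Let $\Def(F)=\Per(F)-\int_Ff\ge0$, so that $\Def(F_0)=0$. For a smooth set, $\Def(F)=\int_{\partial F}(1-\bz\cdot\bn)$.

Approximate $F_0$ in area and perimeter, within $\delta$, by a smooth open set compactly contained in $\Omega$, and fill in its holes. The holes lie in $\Omega$, which is simply connected. Filling them increases none of the three quantities $\Per(\cdot)$, $\Def(\cdot)$, $|F_0\setminus\cdot\,|$.

Next pass to the inner parallel set at a suitable distance $t\in(2\delta,3\delta)$. By \eqref{hartman}, this does not increase the perimeter and removes an area at most $C\delta$. Approximate again by a smooth set and fill in the holes. We obtain a finite union $F_1$ of domains with
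\begin{gather*}
\dist(F_1,\partial\Omega)\ge\delta,\qquad\Per(F_1)\le\Per(F_0)+1,\\
\Def(F_1)+|F_0\setminus F_1|\le C\delta .
\end{gather*}

Finally we discard the components of $F_1$ for which $\Def>\sqrt\delta\,\Per$. Their total perimeter is at most $C\sqrt\delta$, so their total area is at most $C\delta$. Let $F$ be what remains, and $S=F_0\setminus F$. Then $|S|\le C\delta$.

\emph{Step 3. The field $\bb$.} The field
\[
\mathbf N(x)=\frac1{2\pi}\int_S\frac{x-y}{|x-y|^2}\,dy
\]
satisfies $\dv\mathbf N=\mathbf 1_S$ and $|\mathbf N|\le\sqrt{|S|/\pi}$. We define
\[
\bb=(K-k_1)\bz+3K^2\mathbf N .
\]
Outside $F_0$ we have $f\ge4K$. Hence (ii) holds if $H_0\ge16k_1$ and $\delta$ is small.

Let $F'$ be a component of $F$, with perimeter $L$, and let $t=C_*/K$. The $t$-neighborhood of $F'$ meets the complement of $\Omega$ in an area at most $2tL+\pi t^2$. By \eqref{pigeon}, this is less than $\sigma$ when $H_0$ and $H_1/H_0$ are large. The neighborhood then contains no disk of radius $\rho$, and Lemma \ref{lem:barrier} applies to $F'$.

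On $\partial F'$, equation \eqref{bicycle} reads
\[
\partial_s\vt=k_1-K(1-\be\cdot\bn)+\mathsf r,\qquad\mathsf r=(K-k_1)(1-\bz\cdot\bn)-3K^2\mathbf N\cdot\bn .
\]
Here $\int|\mathsf r|\le C\sqrt\delta\,L$ and $L\le C$. Let $\bar{\mathsf r}$ be the mean of $\mathsf r$, and $\tilde\vt=\vt-\int_0^s(\mathsf r-\bar{\mathsf r})$. This function agrees with $\vt$ at $0$ and $L$, and $|\tilde\vt-\vt|\le C\sqrt\delta$. Therefore
\[
\partial_s\tilde\vt\le k_1+C\sqrt\delta-K(1-\tilde\be\cdot\bn),
\]
with $k_1+C\sqrt\delta<k_2$ for $\delta$ small. Compare $\tilde\vt$ with the periodic subsolution $\vt_*$ of Lemma \ref{lem:barrier} which has the same initial value. We get $\vt(L)<\vt_*(L)=\vt(0)$.
\end{proof}

\section{The upper bound}\label{sec:proof}

Theorem \ref{main} is a consequence of the following statement.

\begin{theorem}\label{thm:scaled}
Let $\rho,\sigma>0$ and $0<k<1/\rho$. There exists $R_0$ with the following property. Let $R\ge R_0$, and let $\Omega$ be a domain with $|\Omega|\le\pi R^2$ such that $|D\setminus\Omega|\ge\sigma R^2$ for every disk $D$ of radius $\rho R$. Then
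\[
\lambda_1(\Omega,1)\le\Theta_0-\frac{C_1k}R .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{scaling} we may take $B=1$. Write $|\Omega|=\pi R^2$ and $\gm=\gm(\Omega)$. Choose $\rho^2\in[\gm+\eps/3,\gm+2\eps/3]$ among the multiples of $\eps/3$. Only finitely many values of $\rho$ occur.

Let $D$ be a disk of radius $\rho R$. If $\rho\le1$, then $|D\setminus\Omega|\ge\pi R^2(\rho^2-\gm)$. If $\rho>1$, then $|D\setminus\Omega|\ge\pi R^2\max(\rho^2-1,1-\gm)$. In both cases $|D\setminus\Omega|\ge\pi R^2\eps/6$. We apply Theorem \ref{thm:scaled} with $k=(\rho^2+\eps/3)^{-1/2}\ge(\gm+\eps)^{-1/2}$.
\end{proof}

The rest of this section proves Theorem \ref{thm:scaled}. We use the parameters \eqref{param} and the functions of Proposition \ref{prop:profile}, extended by constants outside $[w_-,w_2]$. We fix $k_*\in(k,1/\rho)$ and apply Proposition \ref{prop:core} to $\Omega/R$. We still denote by $F\subset\Omega$ the dilated core, which is at distance at least $\delta R$ from $\partial\Omega$.

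\subsection{An auxiliary vector field}

We define a bounded field $\bk(x,\vt)$, which is $2\pi$-periodic in $\vt$. Outside $F$ we let
\[
\bk(x,\vt)=R^{-1}\big(K\be-\bb(x/R)\big).
\]
By Proposition \ref{prop:core}(ii), we have outside $F$, with constants independent of $\Omega$ and $R$,
\begin{equation}\label{kbounds}
\begin{gathered}
|\bk|\le\frac CR,\qquad\bk\cdot\be\ge\frac{k_*}R,\\
\dv\big[\bk(x,\vt(x))\big]=\frac KR\,\be\cdot(\bl-\bk)-\mathcal K,\qquad\frac1{R^2}\le\mathcal K\le\frac C{R^2}.
\end{gathered}
\end{equation}
Indeed $R^2\mathcal K=\dv\bb-K\be\cdot(K\be-\bb)\ge K^2$.

To define $\bk$ in $F$, consider a component of $\partial F$, of length $L$. Let $\Phi_s$ be the flow of the equation $\partial_s\vt=\mathsf b(s,\vt)$, where $\mathsf b=\bk\cdot\bn$ is the trace from outside $F$. By Proposition \ref{prop:core}(iii), $\Phi_L(\vt)<\vt$. The function
\[
\Psi(s,\cdot)=\Big(1-\frac sL\Big)\Phi_s^{-1}+\frac sL\,\Phi_L\circ\Phi_s^{-1}
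\]
is the identity at $s=0$ and at $s=L$. It satisfies
\begin{equation}\label{lyap}
\Psi_\vt>0,\qquad\Psi_s+\mathsf b\,\Psi_\vt<0 ,
\end{equation}
and $\Psi-\vt$ is $2\pi$-periodic. We extend $\Psi$ to $F$ by interpolating linearly to $\Psi=\vt$ in an inner collar of $\partial F$. Then $\Psi_\vt>0$, and $\Psi,\Psi_\vt$ are Lipschitz in $x$ and smooth in $\vt$. We put
\[
\bk=-\rot_x\Psi/\Psi_\vt\quad\text{in }F .
\]
No uniform bound will be needed there.

\subsection{The nonlinear system}

We introduce the cutoff
\[
\varsigma=\Big((1+R^{-2})\exp\big(-R^{-9/10}\dist(x,\partial\Omega)\big)-R^{-2}\Big)_+ .
\]
It equals $1$ on $\partial\Omega$, it vanishes near $\overline F$ for $R$ large, and
\begin{equation}\label{cutoff}
|\nabla\varsigma|\le R^{-9/10}(\varsigma+R^{-2}).
\end{equation}
Given $w$ and $\vt$, we let $\bo=\nabla w+m(w)\be$, $\mu=e^{w_1}$, and
\begin{gather*}
\bM=E(\theta\bo-\chi\be),\qquad\bq=E_\infty\bk-g\be,\\
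\zeta=\frac{E-E_\infty}{1-E_\infty},\qquad\tilde E=E_\infty+\varsigma^2(E-E_\infty).
\end{gather*}
Our main object is the vector field
\begin{equation}\label{U}
\bU=E_\infty(\bl-\bk)+\varsigma^2\big((E-E_\infty)\bl+\bM+\zeta\bq\big)=\tilde E(\bl-\bl_\circ),
\end{equation}
where $\bl_\circ=\big(E_\infty\bk-\varsigma^2(\bM+\zeta\bq)\big)/\tilde E$.

\begin{lemma}\label{lem:fixed}
There exist real functions $w,\vt,N\in W^{1,8}(\Omega)$ and $\tau\in\R$ such that $w_-\le w\le w_2$ and
\begin{align*}
\dv\bo&=r(w),&\bU&=\tilde E\,\nabla N&&\text{in }\Omega,\\
w&=w_1,&\bU\cdot\bn&=(\bl+\bo-2\mu\be)\cdot\bn=\tau&&\text{on }\partial\Omega .
\end{align*}
\end{lemma}

\begin{proof}
Given $(w,\vt)\in C(\overline\Omega)^2$, let $\hat w$ solve
\[
\dv\big(\nabla\hat w+m(w)\be\big)=r(w),\qquad\hat w=w_1\ \text{ on }\partial\Omega .
\]
Put $\hat\bo=\nabla\hat w+m(w)\be$, and form $\bl_\circ$ from $w$, $\vt$ and $\hat\bo$. The field $\hat\bo$ is bounded in $L^8$ and has bounded divergence, so its normal trace is bounded in $W^{-1/8,8}(\partial\Omega)$.

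There is a unique constant $\tau$ for which the equation
\[
\partial_s\hat\vt=\tau-(\hat\bo-2\mu\be)\cdot\bn
\]
has a single valued solution on $\partial\Omega$. We take the solution with mean zero, which is bounded in $W^{7/8,8}(\partial\Omega)$. We extend it to $\Omega$ by solving $-\Delta\hat\vt=\curl\bl_\circ$.

By the $L^8$ theory of the Dirichlet problem, the map $(w,\vt)\mapsto(\hat w,\hat\vt)$ is continuous and takes its values in a bounded subset of $W^{1,8}(\Omega)^2$. Schauder's theorem provides a fixed point. At this point $\curl(\bl-\bl_\circ)=0$, so that $\bl-\bl_\circ=\nabla N$.

Testing the equation for $w$ with $(w_--w)_+$ and $(w-w_2)_+$, and using Proposition \ref{prop:profile}(i), we get $w_-\le w\le w_2$. Finally, on $\partial\Omega$ we have $\varsigma=\zeta=\theta=E=1$ and $\chi+g=2\mu$. Thus $\bU-(\bl+\bo-2\mu\be)$ is a sum of fields with bounded divergence, multiplied by functions in $W^{1,8}_0$. Its normal trace vanishes.
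\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{lem:ineq}
There exists $R_0$, independent of $\Omega$, such that for $R\ge R_0$ the solution of Lemma \ref{lem:fixed} satisfies
\[
\dv\bU\ge\mathbf b\cdot\bU\quad\text{in }\Omega,
\]
in the sense of measures, for some $\mathbf b\in L^8(\Omega)$.
\end{lemma}

\begin{proof}
\emph{In $F$.} Here $\bU=E_\infty\Psi_\vt^{-1}\rot[\Psi(x,\vt(x))]$. Hence $\dv\bU=\mathbf b\cdot\bU$ with $\mathbf b=-\nabla\log[\Psi_\vt(x,\vt(x))]$.

\emph{On $\partial F$.} The normal trace of $\bU$ is $E_\infty(\partial_s\vt-\mathsf b)$ from outside $F$, and $E_\infty(\partial_s\vt+\Psi_s/\Psi_\vt)$ from inside. By \eqref{lyap}, the jump contributes a nonnegative measure to $\dv\bU$.

\emph{In $\Omega\setminus\overline F$.} Lemma \ref{lem:id} gives
\begin{align*}
\dv\bU={}&-E_\infty\dv\bk+2\varsigma\nabla\varsigma\cdot\big((E-E_\infty)\bl+\bM+\zeta\bq\big)\\
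&+\varsigma^2\Big(\gamma\bM\cdot(\bl+\bM/E)+E\Gamma+\frac{(\gamma\bM+E\chi\be)\cdot\bq}{1-E_\infty}+\zeta\dv\bq\Big).
\end{align*}
Here $\dv\bk$ is given by \eqref{kbounds}, and $\dv\bq=E_\infty\dv\bk-g\,\be\cdot\bl$. The right-hand side is thus an affine function of $\bl$, whose linear part has coefficients in $L^8$. Substituting $\bl=\bl_\circ+\bU/\tilde E$, we obtain
\[
\dv\bU=\mathbf b\cdot\bU+\mathcal T,
\]
where $\mathcal T$ is the value of the right-hand side at $\bl=\bl_\circ$. We have to show that $\mathcal T\ge0$. On $\{w=w_-\}$ we have $\mathcal T=E_\infty\mathcal K>0$, so we may assume $w>w_-$.

Since $|\bk|+|\bq|\le C/R$ and $E-E_\infty\le CP$, we have
\[
\bl_\circ=\bk-\frac{\varsigma^2}{\tilde E}\big(\bM+\mathcal O(P/R)\big).
\]
Now $\tilde E\ge\varsigma^2E$, so that
\[
\bM\cdot(\bl_\circ+\bM/E)\ge-C|\bM|/R .
\]
Next, by \eqref{kbounds} and Proposition \ref{prop:profile}(ii),
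\begin{equation}\label{source}
\be\cdot\bq\ge\frac{E_\infty k_*}R-g=\frac{k_*-k+o(1)}{3R}\ge\frac cR .
\end{equation}
This is where the constant $C_1$ enters. We estimate the other terms with \eqref{kbounds}, \eqref{cutoff} and Proposition \ref{prop:profile}(iii)--(iv), and find
\begin{align*}
\mathcal T\ge{}&\frac c{R^2}+c\varsigma^2\Big(\frac{\nu|\bM|^2}P+\frac P{\Lambda R}\Big)\\
&-CR^{-9/10}\varsigma(\varsigma+R^{-2})\Big(\Lambda^2|\bM|+\frac PR\Big).
\end{align*}
As $\nu=R^{-3/5}$, Young's inequality yields
\[
\mathcal T\ge\frac c{R^2}+\frac{c\varsigma^2P}{\Lambda R}-CR^{-6/5}(\varsigma^2+R^{-4})\Lambda^4P .
\]
Where $\Lambda\le R^{1/30}$, the first two terms dominate the last one for $R$ large. Elsewhere $\Lambda^4P\le R^{-2}$, because $P\le Ce^{-c\Lambda^2}$, and the first term alone dominates. All the constants are independent of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaled}]
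We claim that $\tau\ge0$. Assume that $\tau<0$. Then $N$ is not constant, since $\tilde E\nabla N\cdot\bn=\tau$.

Let $\min N<t<\max N$ and $\phi=(N-t)_+$. Testing the inequality of Lemma \ref{lem:ineq} with $\phi$, we get
\[
\int_\Omega\tilde E|\nabla\phi|^2\le\tau\int_{\partial\Omega}\phi-\int_\Omega\tilde E\phi\,\mathbf b\cdot\nabla\phi .
\]
The gradient of $\phi$ vanishes almost everywhere outside $A_t=\{t<N<\max N\}$. By H\"older's inequality,
\[
\|\nabla\phi\|_2^2\le C\|\mathbf b\|_8\,|A_t|^{1/4}\,\|\phi\|_8\,\|\nabla\phi\|_2 .
\]
As $t\uparrow\max N$ we have $|A_t|\to0$, while $\phi$ vanishes on a fixed set of positive measure. The Sobolev--Poincar\'e inequality on $\Omega$ then forces $\phi=0$ for $t$ close to $\max N$, which is absurd. Hence $\tau\ge0$.

By Lemma \ref{lem:fixed} and Proposition \ref{prop:profile}(i), all the assumptions of Proposition \ref{prop:trial} are now satisfied. We conclude that $\lambda_1(\Omega,1)\le\lambda=\Theta_0-C_1k/R$.
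\end{proof}

\appendix

\section{Parabolic cylinder functions}

We collect here the one-dimensional facts used in Section \ref{sec:profile}. For $\lambda$ close to $\Theta_0$ and $a=1-\lambda$, let
\begin{gather*}
I_j(\xi)=\int_0^\infty t^{\frac a2-1+j}e^{-t^2+2\xi t}\,dt,\\
u=e^{-\xi^2/2}I_0,\qquad v=u'+\xi u=2e^{-\xi^2/2}I_1 .
\end{gather*}
An integration by parts gives $v'-\xi v=au$, that is $-u''+\xi^2u=\lambda u$. So $u$ is the parabolic cylinder function which decays at $-\infty$. For $\lambda=\Theta_0$ it is proportional to $\varphi(\xi_0-\xi)$. We define
\begin{gather*}
y=\frac{au}v,\qquad h=-\frac{y'}2,\qquad w=\frac12\log\frac a{2h},\\
p=\frac yh,\qquad G=\xi+\frac p2,\qquad m=(1-h)p .
\end{gather*}

\begin{lemma}\label{lem:ode}
The following statements hold for $\xi\le\xi_0$, uniformly for $\lambda$ close to $\Theta_0$. We write $\Lambda=1+|\xi|$.
\begin{enumerate}[(i)]
\item $0<h<1$, $w'>0$, and
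\[
G=w'+m,\qquad G'=pw'=1+e^{2w}-\frac{m^2}{2(1-h)} .
\]
\item $p\asymp\Lambda$, $\ 1-h\asymp\Lambda^{-2}$, $\ w'\asymp\Lambda^{-3}$ and $G\asymp\Lambda^{-1}$.
\item $p'<0$.
\item At $(\lambda,\xi)=(\Theta_0,\xi_0)$ we have
\[
e^w=\xi_0,\qquad p=G=2\xi_0,\qquad m=\frac{3\Theta_0-1}{\xi_0},\qquad\frac{m^2}{2(1-h)}=3\Theta_0-1 .
\]
Near this point,
\[
2e^w-G=\frac{\Theta_0-\lambda}{3C_1}+\mathcal O\big(|\xi-\xi_0|^2+|\lambda-\Theta_0|^2\big).
\]
\item For $\lambda=\Theta_0$ and $P=\exp\big(-\int_\xi^{\xi_0}p\big)$, we have $\int_{-\infty}^{\xi_0}GP=\frac23$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $y=(\log I_1)'-2\xi$. Since $I_1$ is strictly log-convex, $h<1$. The Riccati equation $y'=a-2\xi y-y^2$ and the relation $v'/v=\xi+y$ give
\[
(hv^2)'=yv^2=auv,\qquad(h'v^2)'=-4h(1-h)v^2 .
\]
Integrating from $-\infty$, we find first $h>0$ and then $h'<0$. The first relation also gives $w'=\xi+y-p/2$, so that $G=w'+m$. Finally $G'=1+p'/2=pw'$, and the last identity follows from $2h=y^2+2\xi y-a$.

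(ii) After the substitution $t\mapsto t/|\xi|$ in $I_1$, dominated convergence gives, for $j=1,2,3$,
\[
(\log I_1)^{(j)}\sim\Big(1+\frac a2\Big)(j-1)!\,|\xi|^{-j},\qquad\xi\to-\infty .
\]
This yields the stated orders at $-\infty$, and in particular $G\sim(1+\frac a2)/|\xi|$. As $G'>0$, all four functions are positive, and (ii) follows.

(iv) Let $b=v/u=\xi+u'/u$. At $(\Theta_0,\xi_0)$ we have $b=\xi_0$, so that $y=a/\xi_0$ and $2h=a/\Theta_0$. This gives the listed values. In general $p/2=e^{2w}/b$, whence
\[
2e^w-G=\frac{u'}u-\frac{(b-e^w)^2}b .
\]
The last term vanishes to second order at $(\Theta_0,\xi_0)$. At this point we also have
\[
\partial_\xi(u'/u)=\xi_0^2-\Theta_0=0,\qquad\partial_\lambda(u'/u)=-u(\xi_0)^{-2}\int_{-\infty}^{\xi_0}u^2=-\frac1{3C_1}.
\]

(iii) Put $Q=hv^2$, so that $p=Q'/Q$ and $Q'=auv$. Since $(\log uv)'=y+a/y$, we have $p'=-pq$ with $q=p-y-a/y$. Moreover
\[
(Qq)'=2hQ\,(1-a/y^2).
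\]
The function $y$ decreases from $+\infty$. So $Qq$, which vanishes at $-\infty$, first increases and then possibly decreases. At $(\Theta_0,\xi_0)$ we have $q=(2\Theta_0-1)/\xi_0>0$. Therefore $q>0$ on $(-\infty,\xi_0]$ for $\lambda$ close to $\Theta_0$.

(v) Normalize $u(\xi_0)=1$. All integrals are over $(-\infty,\xi_0)$. By Notation \ref{not:dG}, $\int\xi u^2=0$ and $\int\xi^3u^2=-\frac16$. Since $uv=uu'+\xi u^2$, we get
\[
\int uv=\frac12,\qquad\int\xi^2uv=\frac{\xi_0^2}2-\frac16 .
\]
The function $P$ is proportional to $Q$, so $P'=2uv$. Hence $\int\xi P=\frac12\xi_0^2-\int\xi^2uv=\frac16$. Finally $\int GP=\int\xi P+\frac12\int P'=\frac23$.
\end{proof}

\end{document}
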